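\documentclass[11pt, a4paper]{amsart}

\usepackage{amsfonts,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\alt}{alt}
\DeclareMathOperator{\gr}{gr}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sV}{\mathsf{V}}
\newcommand{\sG}{\mathsf{G}}

\numberwithin{equation}{section}

\title[Base rings for the Harish-Chandra equivalence]
{On base rings for the equivalence between supergroups and Harish-Chandra pairs}
\author{Claude}
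\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Over a commutative ring, the equivalence between affine supergroups and Harish-Chandra pairs, and the accompanying tensor product decomposition, were proved by Gavarini and by Masuoka and Shibata under freeness and flatness assumptions. We determine all Noetherian rings over which these assumptions can be dropped. Each of the two results holds for all supergroups, affine or not, if and only if at every maximal ideal of positive residue characteristic the ring has embedding dimension at most $1$, or has embedding dimension $2$ with either a non-degenerate quadratic relation or two independent ones. Thus in positive characteristic they hold over a node and fail over a cusp. We also settle the case of normal rings which need not be Noetherian.
\end{abstract}

\maketitle

\noindent
{\sc Key Words:}
group superscheme, Harish-Chandra pair, Hopf superalgebra, Koszul complex

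\medskip
\noindent
{\sc Mathematics Subject Classification (2020):}
14L15, 14M30, 16T05, 13C05

\section{Introduction}\label{sec:intro}

\subsection{Basic definitions}\label{subsec:def}
Let $\Bbbk$ be a non-zero commutative ring. Modules, tensor products, exterior powers $\wedge^n$ and symmetric powers $S^n$ are taken over $\Bbbk$. Superalgebras $A=A_0\oplus A_1$, other than convolution algebras, are super-commutative, with $a^2=0$ for odd $a$. Superschemes are identified with their functors of points. For a superscheme $\bX$, let $\cI\subset\cO_{\bX}$ be the ideal generated by the odd sections, and let $\bX_{ev}$ be the scheme which it defines.

By a \emph{supergroup} we mean a group superscheme $\bG$ over $\Bbbk$ for which $\cI$ is locally finitely generated, and hence locally nilpotent. It need not be affine, flat or of finite type. We call it \emph{algebraic} if it is affine and finitely presented. Put $G=\bG_{ev}$, and write the conormal module of $\bG$ along the identity as $\omega\oplus W$, with $\omega$ even and $W$ odd. We say that $\bG$ is \emph{split} if there is a left $G$-equivariant isomorphism
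\[
G\times\Spec\wedge(W)\simeq\bG
\]
which preserves the identity. For affine $\bG$ this is the tensor product decomposition $\cO(\bG)\simeq\cO(G)\otimes\wedge(W)$ of comodule superalgebras with counit.

\subsection{Supergroups and Harish-Chandra pairs}
Every supergroup has a Harish-Chandra pair. It consists of $G$ and the $G$-module $W$, equipped with a map $\omega\to S^2W$ dual to the squaring of odd tangent vectors; see Section \ref{sec:pairs}. This gives a functor
\[
\Phi:\mathsf{SG}_{\Bbbk}\to\mathsf{HCP}_{\Bbbk}
\]
from supergroups to Harish-Chandra pairs. The notion goes back to Kostant \cite{Ko}. Over a field of characteristic $\ne2$, Masuoka \cite{M1,M2} proved that algebraic supergroups are split and that $\Phi$ is an equivalence on them. Masuoka and Zubkov \cite{MZ} extended this to group superschemes locally of finite type.

Over a ring, the equivalence was proved for split affine supergroups such that $W$ is finite free and $\omega$ is finite projective. This is due to Masuoka and Shibata \cite{MS1} for flat algebraic supergroups over a $2$-torsion free ring, and to Gavarini \cite{G} in general. It was re-proved in \cite[Theorem 5.4]{MS2}. The same article shows that splitness follows from the other assumptions when $G$ is flat \cite[Theorem 5.7]{MS2}.

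\subsection{The results}
The assumptions just listed are not inherited by kernels or intersections, and one would like to remove all of them. We show that this is impossible over a general ring, and we find the exact range among Noetherian rings.

\begin{definition}\label{def:subnodal}
Let $(\Lambda,\fm)$ be a Noetherian local ring, and let $Q$ be the kernel of $S^2(\fm/\fm^2)\to\fm^2/\fm^3$. We call $\Lambda$ \emph{subnodal} if either
\begin{itemize}
\item $\dim\fm/\fm^2\le1$, or
\item $\dim\fm/\fm^2=2$, and the space $Q$ of binary quadratic forms has dimension $\ge2$ or is spanned by a form of non-zero discriminant.
\end{itemize}
\end{definition}

A module $W$ will be called \emph{Koszul} if the complexes
\begin{equation}\label{eq:koszul}
0\to\wedge^nW\to\wedge^{n-1}W\otimes W\to\wedge^{n-2}W\otimes S^2W\to\dots\to S^nW\to0,\quad n\ge1,
\end{equation}
are exact after tensoring with an arbitrary module. Our main theorem is the following.

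\begin{theorem}\label{thm:main}
For a Noetherian ring $\Bbbk$, the following are equivalent:
\begin{itemize}
\item[(i)] $\Phi:\mathsf{SG}_{\Bbbk}\to\mathsf{HCP}_{\Bbbk}$ is a category equivalence;
\item[(ii)] algebraic supergroups with isomorphic Harish-Chandra pairs are isomorphic;
\item[(iii)] every supergroup is split;
\item[(iv)] every algebraic supergroup is split;
\item[(v)] every $\Bbbk$-module is Koszul;
\item[(vi)] $\Bbbk_{\fm}$ is subnodal for every maximal ideal $\fm$ with $\operatorname{char}\Bbbk/\fm>0$.
\end{itemize}
\end{theorem}

The conditions hold for Dedekind domains and Noetherian $\mathbb{Q}$-algebras. They also hold for singular rings such as $\mathbb{F}_p[x,y]/(xy)$, $\mathbb{Z}[\sqrt{-3}]$ and $\mathbb{Z}[t]/(t^p-1)$. They fail for $\mathbb{Z}[x]$, $\mathbb{Z}[x]/(x^2)$, $\mathbb{Z}[2\sqrt{-1}]$, $\mathbb{F}_p[x,y]$ and $\mathbb{F}_p[t^2,t^3]$.

For a normal ring, Noetherian or not, the analogue holds with valuation rings in place of subnodal rings (Theorem \ref{thm:normal}). For rings which are neither Noetherian nor normal we obtain a sufficient condition (Theorem \ref{thm:equiv}) and a necessary one (Proposition \ref{prop:counter}), but no classification.

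Sections \ref{sec:koszul} and \ref{sec:pairs} are preliminary. In Section \ref{sec:equiv} we prove the equivalence and the splitting for supergroups with Koszul $W$, over any ring. The main work is in Section \ref{sec:node}, where all modules over a node are shown to be Koszul, and in Section \ref{sec:obstruction}, where counterexamples are constructed. Section \ref{sec:proof} completes the proof.

\subsection{Related ideas}
The problem resembles the Poincar\'e--Birkhoff--Witt problem for non-flat Lie algebras. That was solved over Dedekind domains by Lazard and Cartier, and over $\mathbb{Q}$-algebras by Cohn; see Higgins \cite{H}, who gave a criterion in terms of the underlying module. That modules over a principal ideal domain are Koszul is proved in \cite{IPRZ}; see \cite{E} for Koszul objects of tensor categories.

In Section \ref{sec:equiv} we follow Gavarini's idea of presenting the functor points by generators and relations. We combine it with the use of Koszulity familiar from \cite{BG,P}. The splitting is obtained by an analogue of Chen's formal connections \cite{C}.

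The first two rings excluded in Section \ref{subsec:rings} are the minimal rings of wild representation type found by Klingler and Levy \cite{KL1}, namely the Artinian triads and the Drozd rings. The third comes from the inseparable node, which is the exceptional case of their theory.

\section{Koszul modules}\label{sec:koszul}

For a module $W$, put $\Omega(W)=\wedge(W)\otimes S(W)$. It is a superalgebra generated by the odd elements $w=w\otimes1$ and the even elements $dw=1\otimes w$. Let $d$ be the odd derivation with $w\mapsto dw\mapsto0$. We give \emph{weight} $1$ to $w$ and $dw$. The weight $n$ component $\Omega_n(W)$ is the complex \eqref{eq:koszul}. A \emph{chain ring} is a ring whose ideals are totally ordered.

\begin{lemma}\label{lem:koszul}
We have the following.
\begin{itemize}
\item[(1)] Direct sums and filtered colimits of Koszul modules are Koszul.
\item[(2)] $W$ is Koszul if it becomes so after localization at each maximal ideal, or after a faithfully flat base extension. A module over a quotient ring of $\Bbbk$ is Koszul over that ring if and only if it is so over $\Bbbk$.
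\item[(3)] Over a $\mathbb{Q}$-algebra every module is Koszul.
\item[(4)] Suppose that $W$ is presented by generators $e_i$, indexed by an interval of $\mathbb{Z}$, and relations of the form $\alpha e_i+\beta e_{i+1}$, in which one term may be absent. Then $W$ is Koszul.
\item[(5)] Flat modules, and all modules over a chain ring, are Koszul.
\end{itemize}
\end{lemma}

\begin{proof}
(1) and (2) hold because $\Omega(W\oplus W')=\Omega(W)\otimes\Omega(W')$, and $\Omega$ commutes with filtered colimits and base extension. For (3), the odd derivation $\iota$ with $dw\mapsto w\mapsto0$ satisfies $d\iota+\iota d=n$ on $\Omega_n(W)$.

(4) Let $\cF$ be the free module on the $e_i$. For a monomial $m\ne1$ of $\Omega(\cF)$, let $j$ be the least index occurring in it. Put $h(m)=0$ if $e_j$ divides $m$, and $h(m)=e_jm/de_j$ otherwise. Then $dh+hd=\mathrm{id}$ in positive weights. It suffices to show that $h$ preserves the ideal $(\rho,d\rho)$, where $\rho=\alpha e_i+\beta e_{i+1}$.

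Consider $\rho m$ and $d\rho\cdot m$. If $m$ involves an index $<i$, then $h$ acts on the factor $m$ only. Otherwise the variables of index $>i+1$ factor out, and we may suppose that $m$ involves only $i$ and $i+1$. The ideal contains $\alpha e_ie_{i+1}$ and $\beta e_ie_{i+1}$, and $h$ raises the exterior degree. So only $d\rho\cdot m$ with $m=(de_i)^a(de_{i+1})^b$ remains. Its image is $d\rho\cdot h(m)$ if $a>0$, and $\rho m$ if $a=0$.

(5) These modules are filtered colimits of direct sums of cyclic modules.
\end{proof}

Let $\alt:\wedge^nW\to W^{\otimes n}$ be the antisymmetrization. Let $B_n$ be the weight $n$ part of the bar complex of $S(W)$. Thus $B_n^{n-m}$ is the direct sum of all $S^{n_1}W\otimes\dots\otimes S^{n_m}W$ with $n_i\ge1$ and $\sum n_i=n$. The differential is $b=\sum_{i=1}^{m-1}(-1)^i\mu_i$, where $\mu_i$ multiplies the $i$-th factor with the next.

\begin{lemma}\label{lem:bar}
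If $W$ is Koszul, then the complex
\[
\widetilde B_n:\quad 0\to\wedge^nW\overset{\alt}{\longrightarrow}W^{\otimes n}=B_n^0\to B_n^1\to\cdots
\]
is exact after tensoring with any module $N$.
\end{lemma}

\begin{proof}
We use induction on $n$; the case $n=0$, with $B_0=\Bbbk$, is trivial. Let $E=\bigoplus_{j=0}^nB_{n-j}\otimes S^jW$, with differential $\sum_{i=1}^{m}(-1)^i\mu_i$. The terms with $j\ge1$ form a copy of $B_n$, onto which $\mu_m$ maps the term $j=0$ isomorphically. Hence $E$ is contractible.

Up to sign, $\alt\otimes\,\mathrm{id}:\Omega_n(W)\to E$ is a chain map. Its cone, tensored with $N$, is exact. This cone is filtered by $j$, with quotients $\widetilde B_{n-j}\otimes S^jW\otimes N$. Those with $j\ge1$ are exact by induction, whence so is the one with $j=0$.
\end{proof}

\section{Harish-Chandra pairs}\label{sec:pairs}

\subsection{The definition}
Let $G$ be a group scheme, with conormal module $\omega$ along the identity. A linear map $\chi:\omega\to A_0$ with $\chi(\omega)^2=0$ defines a point $f(\chi)\in G(A_0)$ of the first neighborhood of the identity. We have $f(\chi)f(\chi')=f(\chi+\chi')$ if in addition $\chi(\omega)\chi'(\omega)=0$.

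A \emph{$G$-module} is a module $M$ with $R$-linear left actions of $G(R)$ on $R\otimes M$, natural in the commutative algebra $R$. For example, $\omega$ is a $G$-module so that $g^{-1}f(\chi)g=f(\chi\circ g)$. Let $\widehat G(R)\subset G(R)$ consist of the points which are trivial modulo some nilpotent ideal. We define $\widehat G$-modules in the same way.

Let $W$ be a $G$-module, and let $q:\omega\to S^2W$ be $G$-linear. Consider $f(q)\in\widehat G(\Bbbk\oplus S^2W)$, where $S^2W$ is a square-zero ideal. For a $\widehat G$-module $M$, define
\[
\theta_M:M\to M\otimes S^2W,\qquad f(q)\,m=m+\theta_M(m).
\]
This is natural in $M$, and obeys the Leibniz rule on tensor products. It is $\widehat G$-linear, since $gf(q)g^{-1}=f(q\circ g^{-1})=f(g^{-1}\circ q)$.

\begin{definition}
A \emph{Harish-Chandra pair} is a pair $(G,W)$ of a group scheme and a $G$-module which is finitely generated over $\Bbbk$, equipped with a map $q:\omega\to S^2W$ such that
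\begin{itemize}
\item[(A1)] $q$ is $G$-linear,
\item[(A2)] the composite of $\theta_W$ with the product $W\otimes S^2W\to S^3W$ is zero.
\end{itemize}
A \emph{morphism} $(G,W)\to(G',W')$ consists of a homomorphism $\gamma:G\to G'$ and a $G$-linear map $\psi:W'\to W$ such that $q\circ\gamma^*=S^2\psi\circ q'$.
\end{definition}

Let $D=\Spec(\Bbbk\oplus W)$, where $W$ is an odd square-zero ideal. Thus $D(A)$ consists of the linear maps $\xi:W\to A_1$ with $\xi(W)^2=0$. The group $G(A_0)$ acts on it by $\xi^g=\xi\circ g$.

We call $\xi,\eta\in D(A)$ \emph{adjacent} if $\xi+\eta\in D(A)$. This means that $ww'\mapsto\xi(w)\eta(w')$ is a well-defined map $\xi\eta:S^2W\to A_0$. Its image is annihilated by $\xi(W)$ and by $\eta(W)$. We then put $f(\xi,\eta)=f(\xi\eta\circ q)$.

\subsection{The functor $\Phi$}
Let $\bG$ be a supergroup, with $G$, $\omega$, $W$ as in Section \ref{subsec:def}. Conjugation makes $W$ a $G$-module. Each $\xi\in D(A)$ defines a point $e(\xi)\in\bG(A)$ of the first neighborhood of the identity, and we have
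\begin{equation}\label{eq:R1}
e(0)=1,\qquad e(\xi)\,g=g\,e(\xi^g),\quad g\in G(A_0).
\end{equation}

\begin{lemma}\label{lem:Phi}
We have the following.
\begin{itemize}
\item[(1)] The map $G\times D\to\bG$, $(g,\xi)\mapsto g\,e(\xi)$ induces an isomorphism $\cI/\cI^2\simeq\cO_G\otimes W$. In particular, $W$ is finitely generated.
\item[(2)] There is a unique linear map $q:\omega\to S^2W$ such that
\begin{equation}\label{eq:R2}
e(\xi)\,e(\eta)=f(\xi,\eta)\,e(\xi+\eta)\quad\text{for all adjacent }\xi,\eta.
\end{equation}
It satisfies (A1) and (A2).
\end{itemize}
\end{lemma}

\begin{proof}
(1) Let $g\in G(O)$ be the inclusion of an affine open $\Spec O$, and let $L$ be an $O$-module, regarded as an odd square-zero ideal. The lifts of $g$ to $\bG(O\oplus L)$ correspond to the $O$-linear maps $\cI/\cI^2\to L$. By translation they are also the points $g\,e(\xi)$ with $\xi\in\Hom(W,L)$.

(2) The universal adjacent pair is defined over $\Bbbk\oplus W\oplus W\oplus S^2W$. For it, $e(\xi)e(\eta)e(\xi+\eta)^{-1}$ is trivial modulo the purely even square-zero ideal $S^2W$. So it equals $f(q)$ for a unique $q$. Conjugating \eqref{eq:R2} by $g$ gives (A1).

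Let $\xi,\eta,\zeta$ be the universal pairwise adjacent triple. It is defined over a graded superalgebra whose top component is $S^3W$, in degree $3$. Let $\kappa:W\to S^3W$ be the composite in (A2), so that $\xi^{f(\eta,\zeta)}=\xi+\kappa$. Then
\begin{align*}
\big(e(\xi)e(\eta)\big)e(\zeta)&=f(\xi,\eta)\,f(\xi+\eta,\zeta)\,e(\xi+\eta+\zeta),\\
e(\xi)\big(e(\eta)e(\zeta)\big)&=f(\eta,\zeta)\,f(\xi,\eta+\zeta)\,e(\xi+\eta+\zeta+\kappa).
\end{align*}
In both lines the first two factors have the product $f((\xi\eta+\xi\zeta+\eta\zeta)\circ q)$. Hence $\kappa=0$.
\end{proof}

We put $\Phi(\bG)=(G,W)$, equipped with this $q$. It is clearly functorial.

\begin{rem}
Suppose that $G$ is affine, $W$ is finite free and $\omega$ is finite projective. Comparison of \eqref{eq:R2} with \cite[Lemma 4.2 (ii)]{MS2} shows that $q$ is, up to sign, the transpose of the $2$-operation $v\mapsto v^{\langle2\rangle}$ on $\omega^*\oplus W^*$. Condition (A2) says that $[v^{\langle2\rangle},v]=0$ after every base extension. We thus recover the pairs of \cite{G,MS2}. We use cotangent modules because dualizing loses the torsion.
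\end{rem}

\section{The category equivalence for Koszul modules}\label{sec:equiv}

In this section $\Bbbk$ is arbitrary. We prove:

\begin{theorem}\label{thm:equiv}
We have the following.
\begin{itemize}
\item[(1)] $\Phi$ restricts to an equivalence from the supergroups with Koszul $W$ to the Harish-Chandra pairs with Koszul $W$. Affine supergroups correspond to the pairs with $G$ affine.
\item[(2)] If $W$ is Koszul and finitely presented, then the supergroup is split.
\end{itemize}
\end{theorem}

\subsection{The group $\mathbf{P}(A)$}
Let $(G,W)$ be a Harish-Chandra pair with $W$ Koszul. Let $\mathbf{P}(A)$ be the monoid generated by the group $G(A_0)$ and the symbols $e(\xi)$, $\xi\in D(A)$, subject to \eqref{eq:R1} and \eqref{eq:R2}. Since $e(\xi)e(-\xi)=1$, we obtain a group functor $\mathbf{P}$.

Let $Y$ be a superscheme, and let $U\subset Y\times G$ be open. Let $\mathbf{P}_U\subset Y\times\mathbf{P}$ consist of the points
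\begin{equation}\label{eq:word}
\big(y,\ g\,e(\xi_1)\cdots e(\xi_n)\big)\quad\text{with}\quad u=(y,g)\in U(A).
\end{equation}
This condition is independent of the expression, since $g$ is well defined modulo nilpotents. Let $H(U)$ be the superalgebra of all natural maps $\mathbf{P}_U(A)\to A$. Then $H$ is a sheaf on $Y\times G$.

Suppose that $U=\Spec O$ is affine. Right translation makes $O$ a $\widehat G$-module. On $O\otimes S^{n_1}W\otimes\dots\otimes S^{n_m}W$, define $\theta_i=\theta_M\otimes\mathrm{id}$ for $0\le i\le m$, where $M=O\otimes S^{n_1}W\otimes\dots\otimes S^{n_i}W$.

\begin{lemma}\label{lem:functions}
The elements $\varphi\in H(U)$ correspond bijectively to the sequences $t_j\in O\otimes W^{\otimes j}$, $j\ge0$, such that
\begin{equation}\label{eq:t}
\mu_{i+1}t_{j+2}=\theta_it_j,\qquad 0\le i\le j.
\end{equation}
The value of $\varphi$ at \eqref{eq:word} is
$\sum_j\sum_{i_1<\dots<i_j}(u\otimes\xi_{i_1}\otimes\dots\otimes\xi_{i_j})(t_j)$, multiplied out in $A$.
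\end{lemma}

\begin{proof}
A function on $U\times D^n$ is an element of $O\otimes(\Bbbk\oplus W)^{\otimes n}$. Hence the functions on words \eqref{eq:word} which respect $e(0)=1$ are exactly those given by the formula, with $t_j$ arbitrary. By (A1) the relations \eqref{eq:R2} are stable under conjugation by $G(A_0)$. So it remains to require equal values at
\[
g\,e(\xi_1)\cdots e(\xi_l)\,e(\xi)e(\eta)\,e(\xi_{l+1})\cdots\quad\text{and}\quad
gf\,e(\xi_1^f)\cdots e(\xi_l^f)\,e(\xi+\eta)\,e(\xi_{l+1})\cdots,
\]
where $f=f(\xi,\eta)$. Subtract from both the value at $g\,e(\xi_1)\cdots e(\xi_l)e(\xi+\eta)e(\xi_{l+1})\cdots$. In both cases there remains a sum over the subsequences $i_1<\dots<i_j$. If exactly $i$ of these indices are $\le l$, the summand is the value of
\[
u\otimes\xi_{i_1}\otimes\dots\otimes\xi\eta\otimes\dots\otimes\xi_{i_j}
\]
on $\mu_{i+1}t_{j+2}$ in the first case, and on $\theta_it_j$ in the second. Here we used that $\xi+\eta$ annihilates the image of $\xi\eta$. Therefore \eqref{eq:t} is sufficient. Taking all points universal shows that it is necessary.
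\end{proof}

Let $H^n\subset H(U)$ be defined by $t_j=0$ for $j<n$. By the formula above, $H^mH^n\subset H^{m+n}$.

\begin{prop}\label{prop:gr}
We have $H^n=0$ for $n\gg0$, and $\gr H(U)\simeq O\otimes\wedge(W)$ as graded superalgebras. The class of $\varphi\in H^n$ corresponds to the element $z$ with $t_n=(\mathrm{id}\otimes\alt)(z)$.
\end{prop}

\begin{proof}
Put $c=\sum_{i=0}^m(-1)^i\theta_i:O\otimes B_n\to O\otimes B_{n+2}$. The maps $\mu_l$ and $\theta_i$ are $\widehat G$-linear, and $\theta$ is natural. Hence
\[
\theta_{j+1}\theta_i=\theta_i\theta_j\ \ (i\le j),\quad
\mu_l\theta_i=\theta_{i-1}\mu_l\ \ (l<i),\quad
\mu_l\theta_i=\theta_i\mu_{l-1}\ \ (l>i+1).
\]
The Leibniz rule and (A2) give $\mu_i\theta_i=\mu_i\theta_{i-1}$. These identities imply $c^2=0$ and $bc+cb=0$. The equations \eqref{eq:t} are the components of $bt_{j+2}+ct_j=0$.

If $\varphi\in H^n$, then $bt_n=0$. By Lemma \ref{lem:bar}, $t_n=(\mathrm{id}\otimes\alt)(z)$ for a unique $z\in O\otimes\wedge^nW$. As $W$ is finitely generated, it follows that $H^n=0$ for $n\gg0$.

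Conversely, start from such a $t_n$, and put $t_j=0$ if $j<n$ or if $j-n$ is odd. Once $t_j$ is constructed, we have $bct_j=-cbt_j=c^2t_{j-2}=0$. So Lemma \ref{lem:bar} provides $t_{j+2}$.

Finally, by Lemma \ref{lem:functions}, a product of elements with leading terms $a\in O$ and $1\otimes w_1,\dots,1\otimes w_n$ has the leading term $a\otimes\alt(w_1\wedge\dots\wedge w_n)$.
\end{proof}

\subsection{The equivalence}
By an \emph{envelope} of $(G,W)$ we mean a superscheme $\bX$, with $\bX_{ev}=G$ and $\cI$ locally finitely generated, together with a morphism $\rho:\mathbf{P}\to\bX$ which extends the inclusion of $G$, and whose restriction to $G\times D$ induces $\cI/\cI^2\simeq\cO_G\otimes W$.

\begin{lemma}\label{lem:envelope}
We have the following.
\begin{itemize}
\item[(1)] An envelope exists, and it can be taken affine if $G$ is.
\item[(2)] For any envelope we have $\bigoplus_n\cI^n/\cI^{n+1}\simeq\cO_G\otimes\wedge(W)$. For any functor $Y$ and any superscheme $Z$, every morphism $Y\times\mathbf{P}\to Z$ factors uniquely through $Y\times\bX$.
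\end{itemize}
\end{lemma}

\begin{proof}
(1) Take $Y=\Spec\Bbbk$, and equip the space of $G$ with the sheaf $H$. Let $U=\Spec O$, and let $\varphi\in H(U)$ be an even lift of $a\in O$. By Proposition \ref{prop:gr}, the map $H(U)[\varphi^{-1}]\to H(\Spec O[a^{-1}])$ is defined, and is bijective on the associated graded algebras. So we have a superscheme $\bX$, covered by the $\Spec H(U)$. The same proposition shows that $\cI^n=H^n$, and that this ideal is finitely generated. Evaluation defines $\rho$.

(2) A morphism from $Y\times\mathbf{P}$ is a compatible family of morphisms indexed by the points of $Y$. So we may suppose that $Y$ is affine. Let $\Spec O'\subset Y\times\bX$ be an affine open, and let $U=\Spec O$ be its intersection with $Y\times G$. Filter $O'$ by the powers of $\cI O'$. We have maps
\[
O\otimes\wedge(W)\to\gr O'\overset{\rho^*}{\longrightarrow}\gr H(U).
\]
The first is surjective, and the composite is the isomorphism of Proposition \ref{prop:gr}. Hence both are bijective, and $O'\simeq H(U)$.

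Given $Y\times\mathbf{P}\to Z$, consider those $U$ which are mapped into some affine open of $Z$. Then $\mathbf{P}_U$ is mapped into the same open, since its points lie in $U$ modulo nilpotents. We obtain a unique factorization through $\Spec H(U)=\Spec O'$. These factorizations glue.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:equiv} (1)]
Let $\bX$ be an envelope. By Lemma \ref{lem:envelope} (2), applied to one factor at a time, a morphism from $\mathbf{P}^n$ to a superscheme factors uniquely through $\bX^n$. Hence $\bX$ has a unique group structure for which $\rho$ is a homomorphism. By the definition of an envelope, its odd conormal module is $W$, and $\rho$ preserves the points $e(\xi)$. Since \eqref{eq:R1} and \eqref{eq:R2} determine the action on $W$ and the map $q$, we have $\Phi(\bX)=(G,W)$.

A supergroup $\bG$ with Koszul $W$ is an envelope of $\Phi(\bG)$, by Lemma \ref{lem:Phi}. A morphism $(\gamma,\psi):\Phi(\bG)\to\Phi(\bG')$ defines the homomorphism
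\[
\mathbf{P}\to\bG',\qquad g\mapsto\gamma(g),\quad e(\xi)\mapsto e(\xi\circ\psi).
\]
This factors uniquely through a morphism $\bG\to\bG'$. The latter is a homomorphism by the uniqueness for $\mathbf{P}^2$, and it is the only one which induces $(\gamma,\psi)$.
\end{proof}

\subsection{Tensor product decomposition}

\begin{proof}[Proof of Theorem \ref{thm:equiv} (2)]
A pure monomorphism with finitely presented cokernel splits. Hence the complexes $\Omega_n(W)$, $n>0$, have contracting homotopies $h$.

Let $O_m$ be the superalgebra of the $m$-th infinitesimal neighborhood of the identity in $\bG$. Put $\mathcal{D}(\bG)=\varinjlim_m\Hom(O_m,\Omega(W))$, allowing both even and odd maps. This is an algebra under convolution, with the sign rule, and $d$ acts on it as an odd derivation. The diagonal and the two inclusions $\bG\to\bG\times\bG$ induce algebra maps $\delta,i_1,i_2:\mathcal{D}(\bG)\to\mathcal{D}(\bG\times\bG)$, where the coefficients remain $\Omega(W)$. The images of $i_1$ and $i_2$ super-commute. Call $\alpha$ \emph{primitive} if $\delta\alpha=i_1\alpha+i_2\alpha$. Primitivity is preserved by composing with any linear endomorphism of $\Omega(W)$, and the square of an odd primitive is primitive.

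We first construct an odd primitive $\alpha=\sum_{n\ge1}\alpha_n$, with $\alpha_n$ taking values in $\wedge^{n-1}W\otimes W$, such that $d\alpha+\alpha^2=0$. Put $\alpha_1=d\circ\pi$, where $\pi:O_1\to W$ is the projection. Let $\alpha'=\alpha_1+\dots+\alpha_{n-1}$, and suppose that $\kappa=d\alpha'+\alpha'^2$ vanishes in weights $<n$. Since $d\kappa=\kappa\alpha'-\alpha'\kappa$, the primitive $\kappa_n$ is closed. We put $\alpha_n=-h\circ\kappa_n$. The sum is finite because $\wedge^nW=0$ for $n\gg0$.

Next we solve $dE=E\alpha$ for an even $E=\sum_{n\ge0}E_n$ with values in $\wedge(W)$. Put $E_0=1$ and $E_n=h\circ(E\alpha)_n$. This works in the same way, since $d(dE-E\alpha)=-(dE-E\alpha)\alpha$ for every even $E$. Note that $E_1=\pi$.

Both $\delta E$ and $(i_1E)(i_2E)$ solve $dX=X(i_1\alpha+i_2\alpha)$ with $X_0=1$. A solution with values in $\wedge(W)$ is unique, because $d$ is injective on $\wedge^nW$ for $n>0$. So the two are equal, which means that $E$ is a superalgebra map. Thus $E$ is a morphism $\Spec\wedge(W)\to\bG$ which restricts to $e$ on $D$.

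The product map $G\times\Spec\wedge(W)\to\bG$ is the identity on $G$. By Lemmas \ref{lem:Phi} (1) and \ref{lem:envelope} (2), it induces an isomorphism on each $\cI^n/\cI^{n+1}$. Hence it is an isomorphism.
\end{proof}

\section{Modules over a node}\label{sec:node}

The purpose of this section is to prove the following.

\begin{theorem}\label{thm:node}
Let $R$ be a regular local ring of dimension $2$ with maximal ideal $(x,y)$. Then every module over $\Lambda=R/(xy)$ is Koszul.
\end{theorem}

The difficulty lies in tensor products of band modules. It will be reduced to a combinatorial statement of mountain-climbing type, which we prove first.

\subsection{Trails}\label{subsec:trails}
Draw finitely many horizontal lines, called \emph{levels}; they cut the plane into \emph{slabs}. Each level is declared to be a \emph{peak level}, a \emph{valley level} or a \emph{gate}. A \emph{trail} is the graph of a continuous, periodic, piecewise strictly monotone function, whose local maxima (\emph{peaks}) lie on peak levels and whose local minima (\emph{valleys}) lie on valley levels. Each of its crossings with a gate carries an integer \emph{weight}, also periodically.

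The levels cut a trail into ascending and descending \emph{strands}. At each of its ends a strand either \emph{crosses} the level or \emph{turns}. In the latter case the other strand at that peak or valley is its \emph{partner}.

Fix a finite family of at least three trails. A \emph{state} is a choice of one strand from each trail, all in the same slab, such that exactly one is descending. This one is called the \emph{token}. At each of the two levels bounding its slab, a state obeys the following rules.
\begin{itemize}
\item[(B1)] Suppose that no strand turns. If the level is not a gate, the state is joined to its continuation on the other side. At a gate, the \emph{excess} is the weight of the token minus the sum of the other weights. The state is joined to its continuation if the excess is zero, and is \emph{bad} if the excess is negative. If the excess is positive, nothing happens.
\item[(B2)] If some strand turns but the token does not, the state is \emph{bad}.
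\item[(B3)] If the token turns, the state is joined to each state obtained by replacing the token and one other turning strand with their partners.
\end{itemize}
This defines a graph on the set of states. A \emph{drift} is an infinite connected component which contains no bad state, and in which each strand occurs in only finitely many states.

\begin{prop}\label{prop:drift}
There is no drift.
\end{prop}

\begin{proof}
Fix a period for each trail. Let $\nu$ be the number of pairs, counted modulo these periods, of a valley and a higher peak, on the same trail or on different ones. Suppose that there is a drift, with $\nu$ as small as possible.

We will modify the trails inside a \emph{box}, that is, a set of consecutive levels between which no trail stays forever. The trails pass through a box in finite \emph{pieces}. Each piece begins and ends with an \emph{outer} strand, lying in one of the two slabs adjacent to the box. States in these slabs are called \emph{outer}. An outer state is \emph{doomed} if it is connected to a bad state, when only the rules at the levels of the box are used.

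Suppose that the levels and pieces of a box are replaced, periodically, so that the following are unchanged: the outer strands of each piece, the doomed states, and the connections through the box between the other outer states. Then a drift still exists. Indeed, connections through the box stay within one tuple of pieces, and such a tuple carries only finitely many states. We call such a replacement \emph{harmless}.

Regard levels at which no trail turns as gates with zero weights. Let $\sP$ be the lowest peak level, and let $\sV$ be the highest valley level below it. Between them lie only gates $\sG_1,\dots,\sG_m$, numbered upward. A state between $\sV$ and $\sP$ has an \emph{excess vector} in $\mathbb{Z}^m$, obtained by continuing its strands through these gates. For a peak on $\sP$ or a valley on $\sV$, let $\delta\in\mathbb{Z}^m$ be the sum of the weight vectors of its two sides. If (B3) passes the token from a turn with vector $\delta$ to one with vector $\delta'$, then the excess vector changes by $\delta'-\delta$.

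\emph{Step 1. We may suppose that $\delta$ is constant on $\sP$, and constant on $\sV$.}
Order $\mathbb{Z}^m$ lexicographically, starting from the coordinate of $\sG_m$. Split $\sP$ into several levels, placing the peaks with smaller $\delta$ lower. We claim that this is harmless for the box $\sG_1,\dots,\sG_m,\sP$.

It suffices to consider an outer state which comes from below, passes all the gates, and whose token turns, say with vector $\delta$. Before the splitting, passing the token to a peak with vector $\delta'$ leads to an outer state if $\delta'=\delta$, to a bad state if $\delta'<\delta$, and to a dead end if $\delta'>\delta$. So the state is doomed unless $\delta$ is least among its turning strands, and in that case it is connected just to the outer states given by the peaks with $\delta'=\delta$. After the splitting, (B2) and (B3) give the same result.

Treat $\sV$ symmetrically, and choose $\sP$ and $\sV$ anew. The excess vector is now constant along every path between $\sV$ and $\sP$.

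\emph{Step 2. We may suppose that $m=0$, and that $\sV,\sP$ form a box.}
Suppose that some trail stays between $\sV$ and $\sP$. Then so does the drift. On each trail the drift uses infinitely many strands, and these are consecutive. Hence every trail stays between $\sV$ and $\sP$. The excess vector of the drift is zero, since otherwise the drift would be finite. Two of the trails can then pass the token to each other forever, alternately at $\sP$ and at $\sV$, while a third remains on a single ascent. This contradicts the definition of a drift.

So $\sV,\sG_1,\dots,\sG_m,\sP$ is a box. Replace it with
\[
\sG_1,\dots,\sG_m,\ \sV,\ \sP,\ \sG_1,\dots,\sG_m,
\]
giving each outer strand the weights which its continuation had at the old gates. An outer state meets the gates in the same order as before, and does so before any turn. If it passes them, its excess vector stays zero inside the box, and the gates have no further effect. Hence the replacement is harmless.

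\emph{Step 3. Exchanging $\sV$ and $\sP$.}
According to the positions of its outer strands, a piece of the box $\sV,\sP$ has one of the types $\nearrow$, $\searrow$, $\cap$, $\cup$. Number its ascending strands in the middle slab by $0,\dots,w$. Here $w\ge0$, except that $w=-1$ is possible for type $\searrow$.

Consider an outer state below the box, with the token on trail $r$. Its $r$-th piece has type $\cap$ or $\searrow$, and the others have type $\cap$ or $\nearrow$. We claim the following.
\begin{itemize}
\item[(a)] Let the $r$-th piece have type $\cap$. The state is doomed if and only if $w_s<w_r$ for some $s$ of type $\cap$. Otherwise it is connected exactly to the lower outer states whose token lies on a piece $s$ of type $\cap$ with $w_s=w_r$.
\item[(b)] If the $r$-th piece has type $\searrow$ and some piece has type $\cap$, the state is doomed.
\item[(c)] Let the $r$-th piece have type $\searrow$, and all the others type $\nearrow$. According as $w_r+1-\sum_{s\ne r}w_s$ is negative, zero or positive, the state is doomed, is connected just to the upper outer state, or is connected to no other outer state.
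\end{itemize}

This is immediate if $w_r=-1$. Otherwise, for $v\in\prod_s\{0,\dots,w_s\}$, let $X(v)$ be the set of states obtained from the ascending strands $v_s$ by replacing one which turns at $\sP$ with its partner. Define $Y(v)$ likewise with $\sV$. The states in each of these sets are joined to one another. Write $\epsilon_s$ for the unit vectors, and $|v|=\sum v_s$. If $v_s<w_s$, then $X(v)$ and $Y(v+\epsilon_s)$ share a state, which is not bad. Our outer state leads to $X(w_r\epsilon_r)$. Hence it is connected to all $X(v)$ with $|v|=w_r$, and to all $Y(v)$ with $|v|=w_r+1$.

The remaining states in these sets have a token which leaves the box. They occur in $X(v)$ when $v_s=w_s$ for some $s$ of type $\cap$ or $\searrow$, and in $Y(v)$ when $r$ has type $\searrow$ and $v_r=0$. Such a state leads to an outer state if all its strands leave the box with the token, and it is bad otherwise.

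In (a), if $w_s<w_r$, then $X(w_s\epsilon_s+(w_r-w_s)\epsilon_r)$ contains a bad state. If there is no such $s$, then $v_s=w_s$ forces $w_s=w_r$ and $v=w_s\epsilon_s$. In (b), let $s$ have type $\cap$. There is a bad state in $X(w_s\epsilon_s+(w_r-w_s)\epsilon_r)$ if $w_s\le w_r$, and in $Y((w_r+1)\epsilon_s)$ if $w_s>w_r$. In (c), some $v$ with $v_r=0$ and $|v|=w_r+1$ exists if and only if $\sum_{s\ne r}w_s\ge w_r+1$. It has $v_s=w_s$ for all $s\ne r$ if and only if equality holds. This proves the claim. Rotation through $180$ degrees gives the corresponding statement for outer states above the box.

Now replace the box with some peak levels, one gate, and some valley levels, in this order upward. A piece of type $\cap$ becomes a single peak, placed lower if $w$ is smaller. A piece of type $\cup$ becomes a single valley, placed higher if $w$ is smaller. A piece of type $\nearrow$ or $\searrow$ becomes monotone, with weight $w$ or $w+1$, respectively. For the new box, (B1)--(B3) give precisely (a)--(c) and their rotations. So the replacement is harmless.

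Steps 1 and 2 do not change $\nu$. In Step 3 no piece gains a peak or a valley, and afterwards no valley in the box lies below a peak in the box. Thus $\nu$ decreases, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{thm:node}}
In this subsection the base ring is $\Lambda$. Its maximal ideal is $\fm=x\Lambda\oplus y\Lambda$, and it is the fiber product of the discrete valuation rings $\Lambda/(x)$ and $\Lambda/(y)$ over $F=\Lambda/\fm$. By Nazarova and Roiter \cite{NR} and Levy \cite{L} (see also \cite{KL2}), every indecomposable module of finite length over such a ring has one of the following forms, where $a_i,b_i$ are positive integers.
\begin{itemize}
\item A \emph{string} has generators $e_1,\dots,e_\ell$ and relations
\[
y^{b_1}e_1=0,\quad x^{a_i}e_i=y^{b_{i+1}}e_{i+1}\ \ (1\le i<\ell),\quad x^{a_\ell}e_\ell=0.
\]
\item A \emph{band} is given by sequences $a_i,b_i$ $(i\in\mathbb{Z})$ of period $\ell$, and an automorphism $T$ of a finite free module $L$ which has a cyclic vector on $L/\fm L$. It has generators $e_i(u)$, linear in $u\in L$, and relations
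\[
e_{i+\ell}(u)=e_i(Tu),\qquad x^{a_i}e_i(u)=y^{b_{i+1}}e_{i+1}(u).
\]
\end{itemize}
For a string we put $L=\Lambda$ and $e_i(u)=ue_i$. Omitting the periodicity relation $e_{i+\ell}(u)=e_i(Tu)$ from a band $W$, we obtain a module $\widetilde W$. Strings and the modules $\widetilde W$ are Koszul, by Lemma \ref{lem:koszul} (1) and (4).

We have to prove that $\Omega_n(W)\otimes N$ is exact, and may suppose $n\ge2$. By taking colimits we may suppose that $W$ and $N$ are finitely generated. A complex of finitely generated modules is exact if it is so modulo every $\fm^j$, as one sees by completion. So we may suppose that $W$ and $N$ have finite length, and then that $W$ is a band and $N$ is a string or a band.

\subsubsection{Step 1}
For a module $M$, put $\tau(M)=xM\cap yM$. There is a natural exact sequence
\[
0\to\tau(M)\to M\to M/xM\oplus M/yM\to M/\fm M\to0.
\]
By Lemma \ref{lem:koszul} (5), $\Omega_n(W)\otimes N$ is exact modulo $x$, modulo $y$ and modulo $\fm$. Hence it is exact if and only if $\tau(\Omega_n(W)\otimes N)$ is.

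Suppose $M=\cF/K$, with $\cF$ free and $K\subset x\cF\oplus y\cF$. Let $K_x$ and $K_y$ be the two projections of $K$. Since $\fm K=xK_x\oplus yK_y$, we have
\[
\tau(M)=(K_x\oplus K_y)/K=\operatorname{Coker}\big(K\to K_x/xK_x\oplus K_y/yK_y\big).
\]
We apply this to $M=W^{\otimes n}\otimes N$ and to its quotients $\wedge^iW\otimes S^{n-i}W\otimes N$. Number the factors $W$ by $1,\dots,n$, and the factor $N$ by $0$. For $v=(v_0,\dots,v_n)$, let $a(v)=\min_ra_{v_r}$ and $b(v)=\min_rb_{v_r}$, where the data of $N$ are used for $r=0$. Let $m(v;u)$ be the product of the generators $e_{v_r}(u_r)$. Then $K_x$ is spanned by the $x^{a(v)}m(v;u)$, and $K_y$ by the $y^{b(v)}m(v;u)$. So both $K_x/xK_x$ and $K_y/yK_y$ are copies of $\cF/\fm\cF$.

It follows that $\tau(M)$ is the $F$-vector space generated by
\[
X(v;u)=x^{a(v)}m(v;u),\qquad Y(v;u)=y^{b(v)}m(v;u),
\]
subject only to the following relations.
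\begin{itemize}
\item[(C1)] The relations which the $m(v;u)$ satisfy in $\cF/\fm\cF$. These are multilinearity in $u$, periodicity, and, for the quotients, alternation and symmetry.
\item[(C2)] $X(v;u)=Y(v+\epsilon_r;u)$ for $0\le r\le n$. Here the left side is replaced by $0$ unless $a_{v_r}=a(v)$, and the right side is replaced by $0$ unless $b_{v_r+1}=b(v+\epsilon_r)$. A side with an index outside a string is also replaced by $0$.
\end{itemize}

Form the graph with vertices $X(v)$, $Y(v)$, and with an edge for each relation (C2) in which both sides are present. Let $\Pi$ be the lattice of translations of $v$ by periods, in the factors which are bands. The group $\Pi\rtimes\mathfrak{S}_n$ acts on the graph. The complex $\tau(\Omega_n(W)\otimes N)$ is a direct sum of subcomplexes, indexed by the orbits of connected components $C$.

The summand is zero if some vertex of $C$ occurs in a relation (C2) with only one side present. Suppose from now on that this does not happen. Then for each $u$, all the symbols at the vertices of $C$ are equal to a single one, which we denote by $[u]$.

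\subsubsection{Step 2}
Suppose that $C$ is finite. Its stabilizer in $\Pi\rtimes\mathfrak{S}_n$ fixes the barycenter of $C$. After translating $C$, we may suppose that the coordinates $1,\dots,n$ of this point lie in $[0,\ell)$. The stabilizer is then contained in $\mathfrak{S}_n$.

Consequently the $\Pi$-translates of the set $\mathfrak{S}_nC$ are pairwise disjoint. Moreover, if $v_r\equiv v_s\pmod\ell$ at a vertex of $\mathfrak{S}_nC$, where $r,s\ge1$ are distinct, then $v_r=v_s$. Indeed, if $v_r-v_s=j\ell$, then the reflection
\begin{equation}\label{eq:reflection}
\sigma_j:(v_r,v_s)\mapsto(v_s+j\ell,\ v_r-j\ell)
\end{equation}
fixes the vertex, and so stabilizes its component.

Thus periodicity merely identifies the translates of $\mathfrak{S}_nC$, and imposes no new relation on its symbols. Our summand is therefore isomorphic to the summand given by $\mathfrak{S}_nC$ in $\tau(\Omega_n(\widetilde W)\otimes\widetilde N)$, where $\widetilde N=N$ if $N$ is a string. This is exact, since $\widetilde W$ is Koszul.

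\subsubsection{Step 3}
Suppose that $C$ is infinite. Call $r,s\in\{1,\dots,n\}$ \emph{linked} if $v_r-v_s$ is unbounded on $C$. We claim that there is a linked pair.

Suppose not. The sum $v_0+\dots+v_n$ takes only two values on $C$. Hence each value of each coordinate occurs at only finitely many vertices of $C$. In particular $N$ is a band. To each factor attach the trail which ascends from height $-b_i$ to height $a_i$, and then descends to height $-b_{i+1}$, for $i\in\mathbb{Z}$. We use no gates.

The vertex $X(v)$ corresponds to the mutually joined states just below height $a(v)$ which are obtained from the ascents $v_0,\dots,v_n$ by replacing one with $a_{v_r}=a(v)$ by the following descent. The vertices $Y(v)$ are interpreted similarly. Followed downward, such a state reaches $Y(v+\epsilon_r)$ if both sides of (C2) are present, and reaches a bad state otherwise; the same holds upward. So $C$ gives a drift, which contradicts Proposition \ref{prop:drift}. This proves the claim.

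If $r,s$ are linked, then every other index is linked with $r$ or with $s$. So the transpositions of linked pairs generate $\mathfrak{S}_n$.

Let $r,s$ be linked. Along an edge, $v_r-v_s$ changes by at most $1$. Hence it takes the value $j\ell$ on $C$ for all $j$ in some half-line $J\subset\mathbb{Z}$. The reflections \eqref{eq:reflection} with $j\in J$ stabilize $C$, and so does the translation $\sigma_{j+1}\sigma_j$ by $\ell(\epsilon_r-\epsilon_s)$. By periodicity, $[u]$ is unchanged when $(u_r,u_s)$ is replaced with $(Tu_r,T^{-1}u_s)$.

Let $z$ be a cyclic vector of $T$. The $T^jz$, $j\in J$, span $L/\fm L$. Therefore the span $M_C$ of all $[u]$ in $\tau(W^{\otimes n}\otimes N)$ is spanned by those with $(u_r,u_s)=(z,T^jz)$, $j\in J$. At a vertex with $v_r-v_s=j\ell$, such a symbol has equal $r$-th and $s$-th factors, since $e_{v_r}(z)=e_{v_s}(T^jz)$.

It follows that $\mathfrak{S}_n$ fixes $M_C$ pointwise, and that $M_C$ is spanned by tensors whose first two factors are equal. So our summand vanishes in $\wedge^iW\otimes S^{n-i}W\otimes N$ for $i\ge2$, and its remaining part is $\mathrm{id}:M_C\to M_C$. It is exact, and Theorem \ref{thm:node} is proved. \qed

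\section{Counterexamples}\label{sec:obstruction}

Consider the following property of a ring.
\begin{itemize}
\item[(D)] $\mathrm{id}\otimes\alt:N\otimes\wedge^nW\to N\otimes W^{\otimes n}$ is injective for all modules $N$, $W$ and all $n$.
\end{itemize}
It suffices to test finitely presented $N$ and $W$. If (D) holds and $W$ is finitely presented, then $\alt$ has a retraction.

\subsection{Two supergroups}

\begin{prop}\label{prop:counter}
Let $\Bbbk$ be any ring which does not satisfy (D).
\begin{itemize}
\item[(1)] There are non-isomorphic algebraic supergroups with the same Harish-Chandra pair.
\item[(2)] There is an algebraic supergroup which is not split.
\end{itemize}
\end{prop}

\begin{proof}
Choose a non-zero $z\in N\otimes\wedge^nW$ in the kernel, with $N$ and $W$ finitely presented and $n$ minimal. Then $n\ge2$. Recall that $\alt$ is a coalgebra map from $\wedge(W)$ to $\bigoplus_jW^{\otimes j}$, the latter having the deconcatenation coproduct.

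(1) For $0<i<n$, the component of $(\mathrm{id}\otimes\Delta)(z)$ in $N\otimes\wedge^iW\otimes\wedge^{n-i}W$ is killed by $\mathrm{id}\otimes\alt\otimes\alt$. It is zero by the minimality of $n$. So the function $z(a,\xi)$ on $\Hom(N,A_0)\times\Hom(W,A_1)$ is additive in each variable. On $\Hom(N,A_0)\times\Hom(W,A_1)\times A_{n\bmod2}$, consider the addition and the group law
\[
(a,\xi,t)(a',\xi',t')=(a+a',\ \xi+\xi',\ t+t'+z(a,\xi')).
\]
The second is not commutative, since $z\ne0$. On the other hand, $z(a,\xi)=0$ whenever $\xi(W)^2=0$. Hence the two supergroups have the same $G$ and the same odd conormal module, and for both of them the action on this module is trivial and $q=0$.

(2) The even linear maps $u:\bigoplus_{j\le n}W^{\otimes j}\to A$ with $u(1)=1$ form a group under convolution; here $W$ is odd. Let $\bG(A)$ consist of those which satisfy
\[
u(\alt(w_1\wedge\dots\wedge w_j))=u(w_1)\cdots u(w_j),\qquad 2\le j\le n.
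\]
This is a subgroup, because $\alt$ is a coalgebra map and the superalgebra maps $\wedge(W)\to A$ form a group. Thus $\bG$ is an algebraic supergroup. The superalgebra $\cO(\bG)$ is graded by $j$, and its component of degree $1$ is $W$. So $W$ is a direct summand of the odd conormal module $W'$ of $\bG$.

Suppose that $\bG$ is split. Then there is a counit-preserving superalgebra map $\cO(\bG)\to\wedge(W')$ which induces the identity on $W'$. Projecting to $\wedge(W)$, we obtain $u\in\bG(\wedge(W))$ with $u(w)\equiv w$ modulo degrees $\ge3$. The degree $n$ component of $u|_{W^{\otimes n}}$ is then a retraction of $\alt$. This contradicts $z\ne0$.
\end{proof}

\subsection{Three rings}\label{subsec:rings}
Property (D) passes to quotient rings and to localizations, since tensor products over such a ring agree with those over $\Bbbk$. It also passes to the following kind of blow-up.

\begin{lemma}\label{lem:blowup}
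Suppose that $\Bbbk$ satisfies (D). Let $x,y\in\Bbbk$, and put $\Bbbk'=\Bbbk[s]/(ys-x)$. Then $\Bbbk''=\Bbbk'/\operatorname{Ann}(y)$ satisfies (D).
\end{lemma}

\begin{proof}
Given a $\Bbbk''$-module $W$, write $W=\cF/K$ with $\cF$ free over $\Bbbk'$, and put $W'=\cF/yK$. Define $N'$ from $N$ likewise. Since $ys=x$ comes from $\Bbbk$, the expression $y\,(a\otimes w_1\otimes\dots\otimes w_n)$, formed over $\Bbbk$, is balanced over $\Bbbk'$. So lifting and multiplying by $y$ defines maps
\[
N\otimes_{\Bbbk'}\wedge^n_{\Bbbk'}W\to N'\otimes_{\Bbbk}\wedge^n_{\Bbbk}W',\qquad
N\otimes_{\Bbbk'}W^{\otimes_{\Bbbk'}n}\to N'\otimes_{\Bbbk}W'^{\otimes_{\Bbbk}n},
\]
which commute with $\alt$. It suffices to show that the first is injective.

Write its source as $\mathcal{E}/K_1$, using the chosen presentations. Then $N'\otimes_{\Bbbk'}\wedge^n_{\Bbbk'}W'=\mathcal{E}/yK_1$. Our map, followed by the projection onto this module, is $y:\mathcal{E}/K_1\to\mathcal{E}/yK_1$. This is injective, because $\mathcal{E}$ is free and $K_1\supset\operatorname{Ann}(y)\mathcal{E}$.
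\end{proof}

In the next two lemmas, $(\Lambda,\fm)$ is a local ring which satisfies (D), and whose residue field $F$ has characteristic $p>0$.

\begin{lemma}\label{lem:triad}
Every finitely generated ideal of $\Lambda$ is generated by two elements.
\end{lemma}

\begin{proof}
Otherwise some ideal $\fa=(x_0,x_1,x_2)$ needs three generators. Passing to a quotient, we may suppose $\fm\fa=0$. Put $x_{i+3}=x_i$. Let $T$ be the cyclic permutation of the basis $u_1,\dots,u_p$ of $L=\Lambda^p$. Let $\cF\simeq L^3$ be spanned by symbols $e_i(u)$, linear in $u\in L$, with $e_{i+3}(u)=e_i(Tu)$. Let $W$ be the quotient of $\cF$ by the relations
\[
x_{i+1}e_i(u)=x_ie_{i+1}(u).
\]
Choose a retraction $W^{\otimes p}\to\wedge^pW$ of $\alt$. Let $r:V^{\otimes p}\to\wedge^pV$ be its reduction, where $V=\cF/\fm\cF$. The relations of $W^{\otimes p}$ form a subspace of $\fa\otimes_FV^{\otimes p}$, and $\mathrm{id}\otimes r$ carries it into the space of relations of $\wedge^pW$. Put $\overline L=L/\fm L$, and let $r_i:\overline L^{\otimes p}\to\wedge^p\overline L$ be the diagonal block of $r$ given by $e_i$.

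Fix $i$, and apply the $F$-linear map $\fa\to F(s)$ which sends $x_i,x_{i+1},x_{i+2}$ to $1,s,0$. The relations of $W$ then span the kernel of
\[
\pi:V_{F(s)}\to\overline L_{F(s)},\qquad e_i(u)\mapsto u,\quad e_{i+1}(u)\mapsto su,\quad e_{i+2}(u)\mapsto0.
\]
Hence there is a map $r'$ with $r'\circ\pi^{\otimes p}=\wedge^p\pi\circ r$. Let $t\in\overline L^{\otimes p}$. Evaluation at $e_i^{\otimes p}(t)$ shows that $r'(t)$ is a polynomial in $s$ with constant term $r_i(t)$. Evaluation at $e_{i+1}^{\otimes p}(t)$ shows that $s^pr'(t)$ has degree $\le p$, and that its coefficient of $s^p$ is $r_{i+1}(t)$. So $r_i=r_{i+1}$.

The equality $r_0=r_3$ says that $r_0$ commutes with $T$. Consequently the terms of
\[
u_1\wedge\dots\wedge u_p=\sum_{\sigma\in\mathfrak{S}_p}\operatorname{sgn}(\sigma)\,r_0(u_{\sigma(1)}\otimes\dots\otimes u_{\sigma(p)})
\]
are constant on the cosets of the group generated by $T$. These cosets have $p$ elements, so the sum is zero. This is absurd.
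\end{proof}

\begin{lemma}\label{lem:subnodal}
If $\Lambda$ is Noetherian, then it is subnodal.
\end{lemma}

\begin{proof}
Suppose not. By Lemma \ref{lem:triad}, $\dim\fm/\fm^2=2$. By Cohen's theorem the completion of $\Lambda$ is a quotient of a regular local ring $R$ of dimension $2$. The space $Q$ lies in a line spanned by a form of discriminant zero. So for suitable parameters $x,y$ of $R$, we may replace $\Lambda$ with its quotient
\[
R/\mathfrak{d},\qquad\mathfrak{d}=(x^2-ay^2)+(x,y)^3.
\]
Here either $a=0$, or $p=2$ and the image of $a\in R$ in $F$ is not a square. Put $s=x/y$ and $R_1=R[s]$. This is a domain, with defining relation $ys=x$, and $R_1/(y)=F[s]$.

\emph{Case $a=0$.} We have $\mathfrak{d}R_1=y\,(ys^2,y^2)$. By Lemma \ref{lem:blowup}, $R_1/(ys^2,y^2)$ satisfies (D). Localize at $(y,s)$, and apply the lemma again, adjoining $u=y/s$. We find that $R_2/(s^2u,su^2)$ satisfies (D), where $R_2$ is a regular local ring with parameters $s,u$. In this quotient the ideal $(s,u)^2$ needs three generators. This contradicts Lemma \ref{lem:triad}.

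\emph{The inseparable case.} Put $t=s^2-a$, so that $\mathfrak{d}R_1=y\,(yt,y^2)$. Let $W$ be the $\Lambda$-module with generators $e_1,e_2,g,g'$ and relations
\[
yg'=xg,\qquad xg'-ayg=y^2e_2-xye_1.
\]
Lift a retraction $W\otimes W\to\wedge^2W$ to an $R$-linear map $r:R^4\otimes R^4\to\wedge^2R^4$. Over the domain $R_1$ all relations, including those given by $\mathfrak{d}$, are divisible by $y$. So $r$ also respects the relations divided by $y$. These are $g'=sg$, $tg=y(e_2-se_1)$, and those given by $(yt,y^2)$.

Now pass to $R_1/(y,t)^2$. This ring is local with residue field $F(\alpha)$, where $\alpha$ is the image of $s$, and $y,t$ form a basis of its maximal ideal. Put $u=e_2-se_1$. Then $r$ induces a bilinear map $W_1\times W_1\to\wedge^2W_1$, where $W_1$ has generators $e_1,u,g$ and the single relation $tg=yu$. Let $\beta$ and $\gamma$ be the $F(\alpha)$-valued coefficients of $e_1\wedge u$ and $e_1\wedge g$ in this map. The only relation involving these two generators is $t\,e_1\wedge g=y\,e_1\wedge u$. Hence the vanishing of the map at $(tg-yu,\,u)$ and at $(g,\,tg-yu)$ gives
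\[
\beta(u,u)=\gamma(g,u)\quad\text{and}\quad\gamma(g,u)=0.
\]
On the other hand, $\beta_{ij}=\beta(e_i,e_j)$ is the residue of the coefficient of $e_1\wedge e_2$ in $r(e_i\otimes e_j)$. So $\beta_{ij}\in F$, and $\beta_{12}-\beta_{21}=1$. As $p=2$, we obtain
\[
0=\beta(u,u)=\beta_{22}+a\beta_{11}+\alpha.
\]
This contradicts $\alpha\notin F$.
\end{proof}

\section{The classification of base rings}\label{sec:proof}

\subsection{Noetherian rings}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Theorem \ref{thm:equiv}, (v) implies (i) and (iii). Clearly (i) implies (ii), and (iii) implies (iv). By Proposition \ref{prop:counter}, each of (ii) and (iv) implies (D), which implies (vi) by Lemma \ref{lem:subnodal}.

Assume (vi). By Lemma \ref{lem:koszul} (2) and (3), it suffices to prove (v) for a complete subnodal local ring $(\Lambda,\fm)$. If $\dim\fm/\fm^2\le1$, then $\Lambda$ is a chain ring, and Lemma \ref{lem:koszul} (5) applies. Otherwise $\Lambda$ is a quotient of a regular local ring $R$ with parameters $x,y$.

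Suppose that $Q$ contains a form of non-zero discriminant. Then $\Lambda$ is a quotient of $R/(f)$, where $f=ax^2+bxy+cy^2$ with $b^2-4ac\in R^{\times}$. Over the strict henselization of $R$, which is regular and faithfully flat, $f$ is the product of two elements which generate the maximal ideal. So (v) follows from Theorem \ref{thm:node} and Lemma \ref{lem:koszul} (2).

In the remaining case the discriminant vanishes on $Q$, and $\dim Q\ge2$. This forces the residue characteristic to be $2$, and $Q$ to be spanned by $x^2$ and $y^2$. Then $\fm^3=0$, and the socle of $\Lambda$ is the simple module $\fm^2$. Hence $\Lambda$ is self-injective, and an element of a module which is not killed by $\fm^2$ generates a free direct summand. So every finitely generated module is the direct sum of a free module and a module over $\Lambda/\fm^2$. The last ring falls under the preceding case.
\end{proof}

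\subsection{Other rings}
Recall that a ring is \emph{normal} if its localizations at prime ideals are integrally closed domains.

\begin{theorem}\label{thm:normal}
Let $\Bbbk$ be a normal ring, not necessarily Noetherian. Each of the conditions (i), (ii), (iv) and (v) of Theorem \ref{thm:main} holds if and only if $\Bbbk_{\fm}$ is a valuation ring for every maximal ideal $\fm$ with $\operatorname{char}\Bbbk/\fm>0$.
\end{theorem}

\begin{proof}
Sufficiency follows from Lemma \ref{lem:koszul} and Theorem \ref{thm:equiv}. Conversely, each of the four conditions implies (D), as above. Let $x,y$ be non-zero elements of such a $\Bbbk_{\fm}$, and put $u=x/y$. By Lemma \ref{lem:triad}, applied to $(x,y)^2$, we have $au^2+bu+c=0$ with one of $a,b,c\in\Bbbk_{\fm}$ a unit.

The elements $au$ and $c/u$ are integral over $\Bbbk_{\fm}$, and so lie in it. Their sum is $-b$. Hence one of $a$, $c$, $au$, $c/u$ is a unit. In each case $u$ or $u^{-1}$ lies in $\Bbbk_{\fm}$.
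\end{proof}

\begin{rem}
One may restrict the number of odd generators instead of the ring. By Lemma \ref{lem:koszul} (4), Theorem \ref{thm:equiv} applies over \emph{every} ring to the supergroups whose $W$ is generated by two elements.

This bound is sharp, as is shown by an example in the style of the classical counterexamples to the Poincar\'e--Birkhoff--Witt theorem. Let $\Bbbk=\mathbb{F}_2[x_1,x_2,x_3]/(x_1,x_2,x_3)^2$. Let $W$ have generators $e_1,e_2,e_3$ and relations $x_ie_j=x_je_i$. Put $z=z_1+z_2+z_3\in\wedge^2W$, where $z_i=x_i\,e_j\wedge e_l$ for $\{i,j,l\}=\{1,2,3\}$. The relations of $\wedge^2W$ are spanned by the $z_i+z_j$ and the $x_i\,e_i\wedge e_j$, so $z\ne0$. But $\alt(z)=0$, so $z$ is primitive. The supergroup $\Spec(\wedge(W)/(z))$ has the same Harish-Chandra pair as $\Spec\wedge(W)$. A dimension count shows that it is not isomorphic to the latter, and is not split.
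\end{rem}

\begin{thebibliography}{99}

\bibitem{BG} A.~Braverman and D.~Gaitsgory, \emph{Poincar\'e--Birkhoff--Witt theorem for quadratic algebras of Koszul type}, J. Algebra \textbf{181} (1996), 315--328.

\bibitem{C} K.-T.~Chen, \emph{Iterated path integrals}, Bull. Amer. Math. Soc. \textbf{83} (1977), 831--879.

\bibitem{E} P.~Etingof, \emph{Koszul duality and the PBW theorem in symmetric tensor categories in positive characteristic}, arXiv:1603.08133.

\bibitem{G} F.~Gavarini, \emph{Global splittings and super Harish-Chandra pairs for affine supergroups}, Trans. Amer. Math. Soc. \textbf{368} (2016), 3973--4026.

\bibitem{H} P.~J.~Higgins, \emph{Baer invariants and the Birkhoff--Witt theorem}, J. Algebra \textbf{11} (1969), 469--482.

\bibitem{IPRZ} S.~O.~Ivanov, F.~Pavutnitskiy, V.~Romanovskii and A.~Zaikovskii, \emph{On homology of Lie algebras over commutative rings}, arXiv:2010.00369.

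\bibitem{KL1} L.~Klingler and L.~S.~Levy, \emph{Representation type of commutative Noetherian rings I: local wildness}, Pacific J. Math. \textbf{200} (2001), 345--386.

\bibitem{KL2} L.~Klingler and L.~S.~Levy, \emph{Representation type of commutative Noetherian rings II: local tameness}, Pacific J. Math. \textbf{200} (2001), 387--483.

\bibitem{Ko} B.~Kostant, \emph{Graded manifolds, graded Lie theory, and prequantization}, Lecture Notes in Math. \textbf{570}, Springer, 1977, 177--306.

\bibitem{L} L.~S.~Levy, \emph{Mixed modules over $\mathbb{Z}G$, $G$ cyclic of prime order, and over related Dedekind pullbacks}, J. Algebra \textbf{71} (1981), 62--114.

\bibitem{M1} A.~Masuoka, \emph{The fundamental correspondences in super affine groups and super formal groups}, J. Pure Appl. Algebra \textbf{202} (2005), 284--312.

\bibitem{M2} A.~Masuoka, \emph{Harish-Chandra pairs for algebraic affine supergroup schemes over an arbitrary field}, Transform. Groups \textbf{17} (2012), 1085--1121.

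\bibitem{MS1} A.~Masuoka and T.~Shibata, \emph{Algebraic supergroups and Harish-Chandra pairs over a commutative ring}, Trans. Amer. Math. Soc. \textbf{369} (2017), 3443--3481.

\bibitem{MS2} A.~Masuoka and T.~Shibata, \emph{On functor points of affine supergroups}, arXiv:1505.06558.

\bibitem{MZ} A.~Masuoka and A.~N.~Zubkov, \emph{Group superschemes}, arXiv:2011.14207.

\bibitem{NR} L.~A.~Nazarova and A.~V.~Roiter, \emph{Finitely generated modules over a dyad of two local Dedekind rings, and finite groups with an abelian normal divisor of index $p$}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{33} (1969), 65--89.

\bibitem{P} L.~Positselski, \emph{Nonhomogeneous quadratic duality and curvature}, Funct. Anal. Appl. \textbf{27} (1993), 197--204.

\end{thebibliography}

\end{document}
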